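\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb F_2}

\title[Commuting involutory units]{A short proof of the Bovdi--Dokuchaev theorem on commuting involutory units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic $2$. Bovdi and Dokuchaev listed the nonabelian locally finite $2$-groups $G$ for which the involutions of the normalized unit group $V(KG)$ commute pairwise. We give a short elementary proof of their theorem. Necessity is obtained without tables of small groups, and sufficiency by one argument for the whole list.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is a field of characteristic $2$ and $G$ is a locally finite $2$-group. The elements of augmentation $1$ in $KG$ form a locally finite $2$-group $V(KG)$. By a theorem of Coleman and Passman \cite{CP}, the dihedral group of order $8$ is a section of $V(KG)$ whenever $G$ is nonabelian. It is a subgroup exactly when $V(KG)$ contains two noncommuting involutions, and Bovdi and Dokuchaev \cite{BD} found all the cases in which this fails.

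We write $C_{2^n}$ for a cyclic group, $C_{2^\infty}$ for the quasicyclic $2$-group and $Q_8$ for the quaternion group. Our conventions are $[a,b]=a^{-1}b^{-1}ab$ and $a^b=b^{-1}ab$.

\begin{theorem}[Bovdi and Dokuchaev]
Suppose that $G$ is nonabelian. The involutions of $V(KG)$ commute pairwise precisely when $G$ is isomorphic to one of these groups:
\begin{itemize}
\item[(i)] $Q_8$, or $S_{n,m}=\gp{a,b\mid a^{2^n}=b^{2^m}=1,\ a^b=a^{1+2^{n-1}}}$, where $n,m\ge2$;
\item[(ii)] $Q_8\times C_{2^n}$ or $Q_8\times C_{2^\infty}$;
\item[(iii)] $\gp d\rtimes\gp{a,b}$, where $d$ has order $2^n\ge4$, $\gp{a,b}\cong Q_8$, $[a,d]=d^{2^{n-1}}$ and $[b,d]=1$;
\item[(iv)] $H_{32}=\gp{x,y,u\mid x^4=y^4=1,\ x^2=[y,x],\ y^2=u^2=[u,x],\ x^2y^2=[u,y]}$.
\end{itemize}
\end{theorem}

The only earlier proof we know is that of \cite{BD}. Its necessity part uses a list of groups which O'Brien extracted from a computer library \cite[Lemma 4.1]{BK}, an order bound of Blackburn, and structure theorems for metacyclic groups and for groups with cyclic Frattini subgroup. It then excludes three groups of order $64$ individually, and analyses larger exponents and infinite groups separately. Its sufficiency part solves the equation $x^2=1$ in coordinates, family by family.

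Two observations replace most of that work. First, if the equation $g^4=1$ has too many solutions in $G$, then linear algebra produces noncommuting involutions (Lemma \ref{rank}). What remains is to choose at most three generators for $G$. Second, each finite group on the list, $H_{32}$ included, has a cyclic normal subgroup $\gp d$ whose quotient is cyclic or $Q_8$. The leading term with respect to powers of $1+d$ then locates all the involutions (Lemma \ref{key}).

Lemmas \ref{omega} and \ref{ideal} and identity \eqref{trace} come from \cite{BD} and are proved again here. The support of the element $x$ in Lemma \ref{rank} is modelled on the three units displayed in \cite{BD} for the groups of order $64$. The equality $J^8=0$ in that lemma is a case of Jennings' theorem \cite{J}, and Lemma \ref{roots}(b) is a count of Chevalley--Warning type; both are proved directly. We quote only two textbook results:
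\begin{itemize}
\item a finite $2$-group with exactly one involution is cyclic or generalized quaternion \cite[III.8.2]{H};
\item an abelian $2$-group with exactly $2^r$ solutions of $g^2=1$ is a direct product of $r$ nontrivial cyclic or quasicyclic groups \cite[Theorem 25.1]{F}.
\end{itemize}

Put
\[
\Omega=\{g\in G\mid g^2=1\},\qquad E=\{g\in G\mid g^4=1\}.
\]
For $x,y\in KG$ let $x\circ y=xy+yx$, so that $(x+y)^2=x^2+x\circ y+y^2$. The involutions of $V(KG)$ are the elements $1+x$ with $x\ne0$ and $x^2=0$. Hence they commute if and only if the square-zero elements of $KG$ commute. Following \cite{BD}, we then call $G$ \emph{good}. Subgroups of good groups are good.

\section{Preliminary lemmas}

\begin{lemma}\label{omega}
If $G$ is a nonabelian good group other than $Q_8$, then $\Omega$ is a central four-subgroup containing $G'$.
\end{lemma}

\begin{proof}
The involutions of $G$ commute, so $\Omega$ is an elementary abelian normal subgroup. Suppose that $z=[g,b]\ne1$ for some $b\in\Omega$ and $g\in G$. Then $g\notin\Omega$. The sum of the elements of $\gp g$ has square zero, so it commutes with $b$. Thus $b$ normalizes $\gp g$, and $z\in\gp g\cap\Omega$ is the involution of $\gp g$. If $g$ has order $4$, then $(gb)^2=g^2z=1$, which gives the contradiction $g\in\Omega$. Otherwise take $i\in\gp{g^2}$ of order $4$; it commutes with $g$ and $b$. For $x=g(1+i)(1+b)$ we get
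\[
x^2=g^2(1+z)(1+bz)(1+b)=0,\qquad x\circ b=g(1+z)(1+i)(1+b)\ne0,
\]
again a contradiction. So $\Omega$ is central.

If $|\Omega|=2$, then $G$ has a generalized quaternion subgroup of order at least $16$, and hence a subgroup $\gp{c,b\mid c^8=1,\ b^2=c^4,\ c^b=c^{-1}}$. The element $\tau=c+c^{-1}$ commutes with $b$ and $c$, and $\tau^2=c^2(1+c^4)$. Therefore $\tau(1+b)$ and $\tau(1+cb)$ have square zero. They do not commute, since $\tau^2(b\circ cb)=c^4\tau^3=(c+c^3)(1+c^4)\ne0$. Hence $|\Omega|\ge4$.

Let $z,e$ be distinct involutions and $g,h\in G$. The square-zero elements $(1+z)g$ and $(1+e)h$ commute, so $(1+z)(1+e)(gh+hg)=0$. This says that $[g,h]\in\gp{z,e}$. Thus $G'$ lies in every four-subgroup of $\Omega$, and $G'\ne1$ forces $|\Omega|=4$.
\end{proof}

\begin{lemma}\label{ideal}
Let $Z=\gp{z,e}$ be a central four-subgroup of $G$ containing $G'$, and let $I(Z)=(1+z)KG+(1+e)KG$. Then $I(Z)^3=0$, and $x\circ y\in I(Z)$ for all $x,y\in KG$. The elements of $I(Z)$ have square zero and commute with one another.
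\end{lemma}

\begin{proof}
We have $(1+z)^2=(1+e)^2=0$, and $KG/I(Z)\cong K[G/Z]$ is commutative. This gives the first two claims. If $y=(1+z)y_1+(1+e)y_2$, then $y^2=(1+z)(1+e)(y_1\circ y_2)\in I(Z)^3=0$. For $y,y'\in I(Z)$ it follows that $y\circ y'=(y+y')^2=0$.
\end{proof}

Whenever $G'$ is central of exponent $2$, commutators are multiplicative in each argument, all squares are central, and
\begin{equation}\label{sq}
(gh)^2=g^2h^2[g,h],\qquad (gh)^4=g^4h^4.
\end{equation}
So under the conclusion of Lemma \ref{omega}, $E$ is a subgroup, $E/\Omega$ is elementary abelian, and all elements of a coset of $\Omega$ have the same square. We call this the square of the coset.

\begin{lemma}\label{roots}
Suppose that $\Omega$ is a central four-subgroup containing $G'$.
\begin{itemize}
\item[(a)] Commuting elements with the same square lie in the same coset of $\Omega$.
\item[(b)] If $\Omega\le M\le E$ and $|M:\Omega|=8$, then each involution is the square of an odd number of cosets of $\Omega$ in $M$.
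\end{itemize}
\end{lemma}

\begin{proof}
In (a), the quotient of the two elements has square $1$. For (b), let $M=\gp{a,b,c}\Omega$, and use \eqref{sq} to multiply the squares of the eight elements $a^\alpha b^\beta c^\gamma$ with $\alpha,\beta,\gamma\in\{0,1\}$. Each of $a^2,b^2,c^2$ occurs four times and each of the three commutators twice, so the product is $1$. The three involutions therefore occur as squares with multiplicities of equal parity. These multiplicities add up to $7$.
\end{proof}

We also need a more convenient description of $H_{32}$. The map $b\mapsto b^{-1}d^2$, $d\mapsto d^{-1}$ defines an automorphism of order $2$ of $\gp b\times\gp d\cong C_4\times C_4$, and it fixes $b^2$. So there is a group of order $32$ obtained by adjoining an element $a$ with
\begin{equation}\label{H}
a^2=b^2,\qquad [a,b]=b^2d^2,\qquad [a,d]=d^2.
\end{equation}
Its generators $x=ab$, $y=a$, $u=ad$ satisfy the relations in (iv), because
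\[
x^2=[y,x]=b^2d^2,\qquad y^2=u^2=[u,x]=b^2,\qquad [u,y]=d^2.
\]
Conversely, the relations in (iv) give $x^y=x^{-1}$. Hence $y^2=u^2$ is central, and then so is $x^2$, as $[u,x^2]=y^4=1$. The quotient by $\gp{x^2,y^2}$ is elementary abelian, so $|H_{32}|\le32$. Thus \eqref{H} describes $H_{32}$.

\section{The `only if' part}

In this section $G$ is a nonabelian good group other than $Q_8$, so that Lemmas \ref{omega}--\ref{roots} apply.

\begin{lemma}\label{rank}
$|E:\Omega|\le8$.
\end{lemma}

\begin{proof}
Suppose that $\Omega\le W\le E$ and $|W:\Omega|=16$. Any $g\in W\setminus\Omega$ lies outside some subgroup of index $2$ in $W$ containing $\Omega$. By Lemma \ref{roots}(b) that subgroup has an element with square $g^2$, and by Lemma \ref{roots}(a) this element does not commute with $g$. So the centre of $W$ is $\Omega$.

Fix a subgroup $M\ge\Omega$ of index $2$ in $W$, and $t\in W\setminus M$. By Lemma \ref{roots}(b), $\Omega$ is the set of squares in $M$, so $M$ is generated by three elements $a,b,c$. We work in $\F W\subseteq KG$.

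The augmentation ideal $J$ of $\F M$ satisfies $J^8=0$. Indeed, $J^4$ is spanned by the words of length at least $4$ in the three letters $1+a$, $1+b$, $1+c$. The squares and $\circ$-products of these letters lie in the ideal $I_0=I(\Omega)\cap\F M$ of $\F M$, which is generated by central elements. So, modulo $I_0J^2$, the letters of such a word may be permuted, and the word vanishes because some letter is repeated. Thus $J^4\subseteq I_0J^2$, and $J^8\subseteq I_0^3J^2=0$.

Now put
\[
x=(1+a)(1+b)(1+c)\,t.
\]
This is the sum of a set $T$ of representatives for the cosets of $\Omega$ in $Mt$. Since $t$ normalizes $J$ and $t^2\in M$, we have $x^2\in J^6$. Write $x^2=\sum_{m\in M}\varphi(m)m$. No two elements of $T$, equal or not, have product $1$, because $g^{-1}\in g\Omega$ and $g^{-1}\ne g$ for $g\in T$. Hence $\varphi(1)=0$. For $g,h\in M$ we have $(1+g)x^2(1+h)\in J^8=0$, and the coefficient of $gh$ gives
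\[
\varphi(gh)=\varphi(g)+\varphi(h).
\]
So $\varphi$ is a homomorphism $M\to\F$, that is, a linear form on $M/\Omega$.

For an involution $z$ and $h\in Mt$, let $\varphi_{z,h}$ be the linear form $m\mapsto[m,h]\gp z$ on $M/\Omega$, with values in $\Omega/\gp z\cong\F$. Then
\begin{equation}\label{br}
x\circ\bigl((1+z)h\bigr)=\sum_{g\in T}(1+z)(1+[g,h])\,gh=\sum_{m\in M}\varphi_{z,h}(m)\,m.
\end{equation}
To see the last equality, note that $(1+z)(1+[g,h])$ is $0$ if $[g,h]\in\gp z$ and is the sum of the elements of $\Omega$ otherwise. Moreover, $[g,h]=[gh,h]$, and $Th$ is a transversal of $\Omega$ in $M$.

An element of $M$ killed by all the $\varphi_{z,h}$ commutes with $Mt$, hence with $W$, and so lies in $\Omega$. These forms therefore span the dual of $M/\Omega$. Expressing $\varphi$ as a sum of them, we obtain from \eqref{br} an element $y\in I(\Omega)$ with $x\circ y=x^2$. By Lemma \ref{ideal}, $(x+y)^2=0$. Finally, choose $\varphi_{z,h}\ne0$. The square-zero element $(1+z)h$ commutes with $y$ by Lemma \ref{ideal}, but not with $x$ by \eqref{br}. So it does not commute with $x+y$, a contradiction.
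\end{proof}

The elements of order at most $2$ in the abelian group $G/\Omega$ form the subgroup $E/\Omega$. Hence $G/\Omega$ is a direct product of $r\le3$ nontrivial cyclic or quasicyclic groups. Since squares are central, the preimage in $G$ of a quasicyclic factor is central. As $G$ is nonabelian, at least two of the factors are finite.

\medskip\noindent
\emph{Case 1: $r=2$.} Let $G/\Omega=\gp{a\Omega}\times\gp{b\Omega}$, where $a$ and $b$ have orders $2^n$ and $2^m$ with $n\ge m\ge2$. Then $|G|=2^{n+m}$ and $[a,b]\ne1$. Let $a_0$ and $b_0$ be the involutions of $\gp a$ and $\gp b$.

If $n=2$, the involutions $a^2$, $b^2$, $(ab)^2$ have product $[a,b]\ne1$, so two of them are equal. After a change of basis, $b^2=(ab)^2$, that is, $[a,b]=a_0$. If also $a_0=b_0$, then $\gp{a,b}\cong Q_8$ and $G\cong Q_8\times C_2$.

If $n>2$, then $a^{2^{n-2}}$ is central, so $a_0\ne b_0$ by Lemma \ref{roots}(a). Replacing $b$ by $a^{2^{n-m}}b$ preserves $[a,b]$ and changes $b_0$ to $a_0b_0$. (For $n>m$ the factor $a^{2^{n-m}}$ is central, and for $n=m$ we use \eqref{sq}.)

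Apart from $Q_8\times C_2$, we may therefore assume that $a_0\ne b_0$ and $[a,b]\in\{a_0,b_0\}$. Then $\gp a\cap\gp b=1$ and $G=\gp a\gp b$, so $G$ is $S_{n,m}$ or $S_{m,n}$.

\medskip\noindent
\emph{Case 2: $r=3$.} Call a nontrivial coset in $E/\Omega$ \emph{isolated} if no other coset has the same square. There are seven nontrivial cosets, so Lemma \ref{roots}(b) shows that an isolated one exists. By Lemma \ref{roots}(a), every central nontrivial coset is isolated.

In a factor of $G/\Omega$ of order greater than $2$, the involution is represented by a square and so is central. Two such factors would give three isolated cosets, leaving no involution to be the square of the other four. Hence we can write
\[
G/\Omega=P/\Omega\times\gp{a\Omega}\times\gp{b\Omega},
\]
where $a$ and $b$ have order $4$, the group $P/\Omega$ is cyclic or quasicyclic, and its involution $i\Omega$ is isolated. If $|P:\Omega|>2$, then $i$ is central. Put $z=i^2$. Then
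\begin{equation}\label{out}
g^2\notin\gp z\quad\text{for all } g\in E\setminus\gp i\Omega.
\end{equation}
Taking $g=a,b,ab$ and using \eqref{sq}, we see that $a^2$, $b^2$ and $[a,b]$ all lie in the two-element set $\Omega\setminus\gp z$.

Suppose first that $i$ is central. Multiplying $a$ and $b$ by $i$ where necessary, we get $a^2=b^2=[a,b]$. So $Q=\gp{a,b}\cong Q_8$ and $\Omega=\gp{a^2,z}$. If $P/\Omega$ is quasicyclic, then $P$ is central. Its squares form a quasicyclic group $D$ containing $z$, and $P=D\Omega$. Thus $G=Q\times D$.

If instead $P/\Omega=\gp{d\Omega}$, with $d$ of order $2^n$, then $z\in\gp d$, and we can arrange that $[Q,d]\le\gp z$. For $n=2$ the element $d$ is already central. For $n>2$, since $[a,b]\notin\gp z$, one of $d,da,db,dab$ commutes with $a$ and $b$ modulo $\gp z$. We take it as the new $d$, which does not alter $d^4$. Now $G=\gp d\rtimes Q$. If the homomorphism $g\mapsto[g,d]$ from $Q$ to $\gp z$ is trivial, then $G$ is as in (ii). Otherwise we choose the generators of $Q$ with $b$ in its kernel, and $G$ is as in (iii).

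Suppose finally that $i$ is not central. Then $G=E$ has order $32$; put $d=i$. For $g=a,b$, both $g^2$ and $(gd)^2=g^2z[g,d]$ lie outside $\gp z$ by \eqref{out}, so $[g,d]\in\gp z$. After changing the basis $a\Omega,b\Omega$, we have $[a,d]=z$ and $[b,d]=1$. Replacing $b$ by $bd$ if necessary, we also have $a^2=b^2$. If $[a,b]=b^2$, then $G$ is as in (iii) with $n=2$. If $[a,b]=b^2z$, then \eqref{H} holds and $G\cong H_{32}$. This proves necessity.

\section{The `if' part}

\begin{lemma}\label{key}
Let $G$ be a finite $2$-group with a central four-subgroup $Z\ge G'$. Let $D$ be a cyclic normal subgroup such that $|D\cap Z|=2$ and $G/D$ is cyclic or isomorphic to $Q_8$. Then every square-zero element of $KG$ lies in $I(Z)$. In particular, $G$ is good.
\end{lemma}

\begin{proof}
Let $D=\gp d$ have order $2N$, and put $z=d^N$, $Z=\gp{z,e}$ and $w=1+d$. Then $w^N=1+z$ and $I(Z)=w^NKG+(1+e)KG$. Bars denote images under $KG\to K\bar G$, where $\bar G=G/D$. The kernel of this map is $wKG=KGw$. Since $KG$ is free over $KD\cong K[X]/(X^{2N})$,
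\begin{equation}\label{free}
w^jv\in w^{j+1}KG\ \Longrightarrow\ \bar v=0\qquad(v\in KG,\ 0\le j<2N).
\end{equation}
As $[D,G]\le D\cap Z=\gp z$, we have $w\circ v\in w^NKG$ for all $v\in KG$. The Leibniz rule now gives
\begin{equation}\label{leib}
w^k\circ v\in w^{N+k-1}KG\subseteq w^{2k}KG\qquad(0<k<N),
\end{equation}
while $w^0\circ v=0$.

Suppose that $x^2=0$ and $x\notin I(Z)$. Write
\[
x=w^kf+(1+e)y\qquad(f,y\in KG)
\]
with $k$ as large as possible. Then $k<N$ and $\bar f\notin(1+\bar e)K\bar G$. Squaring,
\[
0=w^{2k}f^2+w^k(w^k\circ f)f+(1+e)w^k(f\circ y)+(1+e)(w^k\circ y)f.
\]
The second term lies in $w^{2k+1}KG$ by \eqref{leib}. So does the third, because $f\circ y\in I(Z)$ and $(1+e)I(Z)\subseteq w^NKG$. In the fourth, $w^k\circ y=w^{2k}h$ for some $h\in KG$. Hence \eqref{free} yields
\begin{equation}\label{lead}
\bar f^{\,2}=(1+\bar e)\,\bar h\bar f.
\end{equation}

\emph{Case 1: $\bar G$ is cyclic, of order $2L$.} Then $K\bar G=K[s]/(s^{2L})$ with $1+\bar e=s^L$, and $\bar f$ is a unit times $s^j$ for some $j<L$. The right side of \eqref{lead} is divisible by $s^{2j+1}$ and the left side is not, a contradiction.

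\emph{Case 2: $\bar G=\gp{a,b}\cong Q_8$.} Put $c=ab$ and write
\[
\bar f\equiv\alpha_0+\alpha_1a+\alpha_2b+\alpha_3c\pmod{(1+\bar e)K\bar G},\qquad\alpha_j\in K.
\]
We shall reach a contradiction by showing that every $\alpha_j$ is zero.

Let $x=\sum\xi_gg$. Squares in $G$ are central, whereas for $g,g'\in G$ the element $gg'+g'g$ is either zero or the sum of two noncentral group elements. The part of $x^2=0$ supported on the centre of $G$ therefore reads
\begin{equation}\label{trace}
\sum_{g\in G}\xi_g^2g^2=0.
\end{equation}
Now $g^2\in D$ if and only if $g$ lies in the abelian group $C=D\times\gp e$. Let a subscript $C$ denote the part of an element supported on $C$. The terms of \eqref{trace} supported on $D$ give $(x_C)^2=0$. But $x_C=w^kf_C+(1+e)y_C$, so $w^{2k}(f_C)^2=0$. The image of $(f_C)^2$ in $K\bar G$ is $\alpha_0^2$, and \eqref{free} shows that $\alpha_0=0$.

Applying \eqref{lead} twice, we find $\bar f^{\,3}=(1+\bar e)^2\bar h^2\bar f=0$. In particular, the augmentation $\alpha_1+\alpha_2+\alpha_3$ of $\bar f$ is zero. The ideal $(1+\bar e)K\bar G$ is central and has square zero, so
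\begin{align*}
\bar f^{\,2}&=(1+\bar e)(\alpha_2\alpha_3a+\alpha_1\alpha_3b+\alpha_1\alpha_2c),\\
\bar f^{\,3}&=(1+\bar e)(\alpha_1\alpha_2\alpha_3+\alpha_1^3a+\alpha_2^3b+\alpha_3^3c).
\end{align*}
For example, the coefficient of $a$ in the last bracket arises as $\alpha_1(\alpha_2^2+\alpha_3^2)=\alpha_1^3$. Hence $\alpha_1=\alpha_2=\alpha_3=0$, as required.

Thus all square-zero elements lie in $I(Z)$, and they commute by Lemma \ref{ideal}.
\end{proof}

Lemma \ref{key} applies to $S_{n,m}$ with $Z=\gp{a^{2^{n-1}},b^{2^{m-1}}}$ and $D=\gp a$, the quotient being cyclic. It also applies to $\gp{a,b}\times\gp d\cong Q_8\times C_{2^n}$ for $n\ge1$, to the groups in (iii), and to $H_{32}$ in the form \eqref{H}. For all of these we take $D=\gp d$, so that $G/D\cong Q_8$, and let $Z$ be generated by $a^2$ and the involution of $D$.

Finally, $Q_8$ is a subgroup of $Q_8\times C_2$, and any two elements of $K[Q_8\times C_{2^\infty}]$ lie in $K[Q_8\times C_{2^n}]$ for some $n$. So every group on the list is good, and the Theorem is proved. \qed

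\begin{thebibliography}{9}

\bibitem{BD} V.~Bovdi and M.~Dokuchaev, \emph{Group algebras whose involutory units commute}, Algebra Colloq. \textbf{9} (2002), 49--64; arXiv:math/0009003.

\bibitem{BK} V.~Bovdi and L.~G.~Kov\'acs, \emph{Unitary units in modular group algebras}, Manuscripta Math. \textbf{84} (1994), 57--72; arXiv:0711.0097.

\bibitem{CP} D.~B.~Coleman and D.~S.~Passman, \emph{Units in modular group rings}, Proc. Amer. Math. Soc. \textbf{25} (1970), 510--512.

\bibitem{F} L.~Fuchs, \emph{Infinite Abelian Groups}, Vol.~I, Academic Press, New York, 1970.

\bibitem{H} B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{J} S.~A.~Jennings, \emph{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. \textbf{50} (1941), 175--185.

\end{thebibliography}

\end{document}
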